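# Approximate Competitive Equilibria in Combinatorial Exchanges with Financially Constrained Buyers: Tight Bounds and Polynomial-Time Algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budget constraints can leave the core of a combinatorial exchange empty, and they make the search for a welfare-maximizing core outcome $\Sigma_2^p$-hard. We determine, up to a constant factor, how much stability can always be guaranteed, and we attain this guarantee in polynomial time. An outcome is in the $\alpha$-core if no coalition can make each of its buyers better off while multiplying the payoff of each of its sellers by more than $\alpha$. Suppose that sellers have per-unit reserve prices, that bids contain at most $k$ goods, and that every good comes in at least $s$ units. For arbitrary values and budgets, we compute an outcome in the $O(k^{1/s})$-core in expected polynomial time. This order is optimal even without budgets. For $s\ge2$ we also approximate the optimal gains from trade, with values not capped by budgets. Once $s\ge\max\{2,\log_2k\}$, both factors are absolute constants. With unique items, such a joint approximation is NP-hard, but an ascending auction reaches the $4k$-core. If sellers have package valuations, the best possible factor is linear in the number of sellers.

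## 1. Introduction

Many designed markets trade indivisible goods that are useful only in combination. An airline needs a departure slot together with a matching arrival slot, and a fisher needs access rights of several classes. A combinatorial exchange lets such buyers bid on packages whose parts belong to different sellers. These buyers often value a package far above what they can pay, so the exchange has to respect budgets as well as values.

### 1.1. Stability with Budget Constraints

An exchange works only if its traders do not leave and deal among themselves, that is, if its outcome is in the core. Bichler and Waldherr (2018) identified two obstacles. Budgets can empty a core that would otherwise be non-empty, and finding the core outcome with the highest gains from trade is $\Sigma_2^p$-hard. They proposed to fall back on the least core, and to compute outcomes with mixed integer bilevel programs.

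This leaves two questions. How unstable can the least core be? And can an auctioneer find, in polynomial time, an outcome that is provably close to stable and close to efficient?

We study both with a multiplicative version of the least core. Buyers deviate for any gain, however small. Sellers deviate only if their payoff grows by more than a factor $\alpha$. Equivalently, the outcome becomes exactly stable if each seller receives a subsidy of $\alpha-1$ times her payoff.

### 1.2. Related Literature

Without budgets, core outcomes and prices are linked by linear programming duality (Bikhchandani and Ostroy 2002). The subsidy needed to stabilize a transferable-utility game is known as the cost of stability (Bachrach et al. 2009). If the factor $\alpha$ applies to all traders, scaling down a dual solution bounds it by the integrality gap of the allocation problem. This gap is $O(\sqrt m)$ for $m$ items (see Lavi and Swamy 2011), and $\Theta(k^{1/s})$ for packages of size $k$ and supply $s$ (Bansal et al. 2012). The argument needs transferable utility. With budgets, a buyer who loses a valuable package cannot be compensated out of the gains of other buyers.

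Stable outcomes with budgets are known to exist for unit-demand buyers (see Batziou et al. 2022) and under net substitutability (Jagadeesan and Teytelboym 2021). Both conditions exclude the complementarities that motivate package bids. Grosz and Vanoli (2026) study how side payments affect the core of a combinatorial market.

For more general preferences, Budish (2011) and Nguyen and Vohra (2024) obtain equilibria that may exceed the supply. They use fixed-point theorems, and computing Budish's equilibrium is PPAD-hard (Othman et al. 2016). Milgrom and Watt (2025) obtain feasible outcomes through markups, but assume quasi-linear traders. For divisible goods and concave utilities, Garg et al. (2025) give every buyer half of her optimal utility in polynomial time. Deligkas et al. (2026) show that this fraction cannot approach one, assuming a PCP theorem for PPAD and PPAD $\neq$ P. To our knowledge, neither tight bounds on the least core nor a polynomial-time algorithm attaining them was known for package bids with budgets.

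We borrow several tools. Prices are adjusted by multiplicative weights (Arora et al. 2012). Passing from a random solution to an approximately stable one by Markov's inequality is inspired by work on committee selection (Jiang et al. 2020). Rounding with the local lemma goes back at least to Srinivasan (2006), and we use the algorithm of Moser and Tardos (2010). Our ascending auction adapts the replacement rule of streaming algorithms for weighted matching (Feigenbaum et al. 2005, McGregor 2005).

### 1.3. Contributions

Our main result (Theorem 4) is an algorithm for sellers with per-unit reserve prices. For arbitrary values and budgets, it finds an outcome in the $O(k^{1/s})$-core in expected polynomial time. The outcome respects supply, budgets, individual rationality and budget balance exactly, and the guarantee covers coalitions of every size. The factor matches, up to a constant, what is unavoidable without budgets.

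Theorem 5 adds efficiency. If $s\ge2$, we obtain stability and gains from trade together, each within a factor $O(k^{1/\lfloor s/2\rfloor})$. With logarithmic supply, this is a constant-factor bicriteria approximation for the optimization problem of Bichler and Waldherr with such sellers.

Both assumptions are needed. With unique items, no polynomial-time algorithm gives such a joint guarantee unless P = NP (Theorem 2). With package valuations on the sellers' side, nothing substantially better than a trivial bound on $\alpha$ is possible (Theorem 1). The table summarizes the bounds on $\alpha$.

| Setting | The $\alpha$-core is non-empty for | It can be empty for |
|---|---|---|
| Reserve prices | $\alpha=O(k^{1/s})$ | $\alpha<k^{1/s}/(2e)$ |
| Reserve prices, unique items | $\alpha=4k$ | $\alpha<k$ |
| Reserve prices, $m$ unique items, any package size | $\alpha=m$ | $\alpha<m/6$ |
| Arbitrary set $J$ of sellers | $\alpha=\lvert J\rvert$ | $\alpha<\lvert J\rvert/3$ |

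The first two upper bounds are attained in polynomial time. The third row shows that budgets raise the worst case from $O(\sqrt m)$ to $\Theta(m)$, and two buyers suffice for this.

## 2. Model and Preliminaries

An exchange has a set $I$ of $n$ buyers, a set $J$ of sellers and a set $K$ of $m$ goods. Good $g$ comes in $s_g\ge1$ identical units, and $s=\min_g s_g$. We speak of *unique items* if all $s_g=1$.

Seller $j$ owns a non-empty set $E_j$ of units. She has a reservation value $c_j(Z)$ for giving up $Z\subseteq E_j$, with $c_j(\emptyset)=0$. The sellers are *linear* if each good has a reserve price $c_g$ per unit and $c_j(Z)$ is the sum of the reserve prices in $Z$. For a vector such as $c$ and a set $S$ of goods or units, $c(S)$ denotes the corresponding sum.

Buyer $i$ has a budget $B_i$ and submits a list $\mathcal S_i$ of XOR bids. A bid is a package $S\subseteq K$, consisting of one unit of each good in $S$, with a value $v_i(S)$. Every list contains $\emptyset$, with value $0$. Packages contain at most $k\geq1$ goods. All data are non-negative integers, and $H\ge1$ bounds the buyers' values.

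A *trade* of a coalition $C\subseteq I\cup J$ gives each buyer $i\in C$ a package $S_i\in\mathcal S_i$ for a payment $t_i\in[0,B_i]$. It takes units $Z_j\subseteq E_j$ from each seller $j\in C$ for a payment $t_j\ge0$. The units taken must cover the packages, and total payments must equal total receipts. A seller may be paid even if none of her units is taken. The payoffs are
$$u_i=v_i(S_i)-t_i,\qquad \pi_j=t_j-c_j(Z_j).$$
An *outcome* is a trade of $I\cup J$ with non-negative payoffs. Its *gains from trade* are the sum of all payoffs.

**Definition 1.** Let $\alpha\ge1$. A non-empty coalition *$\alpha$-blocks* an outcome if it has a trade with $u_i'>u_i$ for all its buyers and $\pi_j'>\alpha\pi_j$ for all its sellers. The *$\alpha$-core* is the set of outcomes that are not $\alpha$-blocked. The $1$-core is the *core*.

Every blocking coalition contains a seller, since buyers alone cannot obtain positive payoffs.

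For linear sellers we certify stability by item prices $c_g+q_g$. We call $q\in\mathbb R^K_{\ge0}$ the *premiums* and write $\|q\|=\sum_g s_gq_g$. The payoff that buyer $i$ can secure at these prices is
$$V_i(q)=\max\{v_i(S)-c(S)-q(S):\ S\in\mathcal S_i,\ \ S=\emptyset\text{ or }c(S)+q(S)<B_i\}.$$
It is non-negative and non-increasing in $q$.

A *contract* for buyer $i$ is a pair $a=(S,w)$ with $S\in\mathcal S_i$, $w\ge0$ and $c(S)+w\le B_i$. The buyer receives $S$ and pays $c(S)+w$, and $w$ is the *surplus* left to the sellers. The contract is *$q$-acceptable* if
$$v_i(S)-c(S)-w\ge V_i(q).$$
It then remains acceptable for all $q'\ge q$, and $w\le H$. The *demand* $d_i(q)$ is the contract $(S,q(S))$ for a package $S$ that attains $V_i(q)$.

**Definition 2.** An *$\alpha$-equilibrium* consists of premiums $q$ and a $q$-acceptable contract $(S_i,w_i)$ for every buyer, such that the packages respect the supply and $\|q\|\le\alpha W$, where $W=\sum_iw_i$.

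Thus no buyer wants to trade at the posted prices instead, and the realized surplus covers a $1/\alpha$ share of what these prices promise the sellers.

**Lemma 1.** *An $\alpha$-equilibrium yields an outcome in the $\alpha$-core with the same packages and the same payments by buyers.*

*Proof.* Take the required units from any of their owners and reimburse the reserve prices. In addition, pay seller $j$ the amount $\pi_j=W\,q(E_j)/\|q\|$. If $q=0$, distribute $W$ arbitrarily. This is an outcome, and $\alpha\pi_j\ge q(E_j)$ for all $j$.

Suppose that $C$ blocks with packages $S_i'$ and payments $t_i'$. If $t_i'>c(S_i')+q(S_i')$ for a buyer $i\in C$, then $c(S_i')+q(S_i')<B_i$. This gives $u_i'<V_i(q)\le u_i$, which is impossible. Hence
$$\sum_{j\in C}\pi_j'\le\sum_{i\in C}\bigl(t_i'-c(S_i')\bigr)\le\sum_{i\in C}q(S_i')\le\sum_{j\in C}q(E_j)\le\alpha\sum_{j\in C}\pi_j .$$
This is a contradiction, because $C$ contains a seller. ∎

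Very small premiums can be dropped altogether.

**Lemma 2.** *If $\|q\|<1$ and $(S,w)$ is $q$-acceptable for buyer $i$, then $(S,0)$ is $0$-acceptable for her.*

*Proof.* A package $S^*$ that attains $V_i(0)$ is empty or satisfies $c(S^*)\le B_i-1$. Since $q(S^*)<1$, it is also available at $q$, so $V_i(q)>V_i(0)-1$. Thus $v_i(S)-c(S)>V_i(0)-1$, and integrality gives $v_i(S)-c(S)\ge V_i(0)$. ∎

## 3. Budget Constraints and the Least Core

### 3.1. Lower Bounds

We begin with a small example in which the factor $k$ is unavoidable.

**Example 1.** Arrange $k^2$ unique items in a grid, each with its own seller and reserve price $0$. Two buyers have budget $1$. The first values every row at $2$, and the second values every column at $2$. At most one of them is served, so the sellers earn at most $1$ in total. An unserved buyer has $k$ disjoint packages, and the sellers of one of them earn at most $1/k$ together. She $\alpha$-blocks with these sellers whenever $\alpha<k$.

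**Theorem 1.** *The $|J|$-core is never empty. The $\alpha$-core can be empty in each of the following cases, even if blocking also requires $u_i'>\alpha u_i$ for the buyers.*

*(a) Sellers are linear, $k$ and $s$ are arbitrary, budgets are not binding, and $\alpha<k^{1/s}/(2e)$.*

*(b) Sellers are linear, there are two buyers and $m=3\cdot2^L$ unique items, and $\alpha<m/6$.*

*(c) Each seller owns two units and values them as a package, $k=1$, $s=|J|/3$, and $\alpha<|J|/3$.*

*Proof.* For the first claim, choose an outcome that maximizes the total payoff $W^*$ of the sellers, and redistribute $W^*$ equally among them. A $|J|$-blocking coalition would give one of its sellers more than $W^*$. Its trade extends to an outcome, which contradicts the choice of $W^*$.

(a) Let $n\ge s+1$ be the largest integer with $\binom{n-1}{s}\le k$. For every set of $s+1$ buyers, create a good with $s$ units and reserve price $0$. Each unit has its own seller. Buyer $i$ bids only on the package of all goods whose set contains her, with value and budget $1$.

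At most $s$ buyers are served, so the payoffs sum to at most $s$. Let $\underline\pi_g$ be the lowest payoff among the sellers of good $g$. If buyer $i$ does not block with the lowest-paid sellers of her goods, then $\alpha(u_i+\sum_{g\ni i}\underline\pi_g)\ge1$. Summing over the buyers gives
$$n\le\alpha\Bigl(\sum_iu_i+(s+1)\sum_g\underline\pi_g\Bigr)\le\alpha\,\frac{s+1}{s}\Bigl(\sum_iu_i+\sum_j\pi_j\Bigr)\le\alpha(s+1).$$
Since $k<\binom ns\le(en/s)^s$, we obtain $\alpha\ge k^{1/s}/(2e)$.

(b) Let $r=2^L$. There are items $a_1,\dots,a_r$ with reserve prices $c_{a_g}=g$, and items $b_1,\dots,b_{2r}$ with $c_{b_h}=2r-h$. Each item has its own seller.

Buyer 1 has budget $2r$. For each *level* $\ell=0,\dots,L$, she values each of the $r$ disjoint packages $\{a_g,b_{g+2^\ell}\}$ at $(4r)^{L+1-\ell}$. Such a package has reserve price $2r-2^\ell$, so she can offer its sellers a surplus of at most $2^\ell$. Buyer 2 bids only on $K$, with budget $c(K)+r$ and value $c(K)+r+1$.

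At most one buyer is served. Let $\Pi$ be the total payoff of the sellers, and let $\alpha<r/2$.

- If buyer 1 is not served, then $\Pi\le r$. The sellers of some package of level $L$ earn at most $1$ together, and she can offer them $r$.
- If she receives a package of level $\ell\ge1$, then $\Pi\le2^\ell$. The sellers of some package of level $\ell-1$ earn at most $2^\ell/r$ together. She can offer them $2^{\ell-1}$ and still multiply her own payoff by more than $r$.
- If she receives a package of level $0$, then $\Pi\le1$, and buyer 2 can offer all sellers together $r$.

In each case the outcome is blocked.

(c) There are three buyers $i\in\mathbb Z_3$ with budget $3$. Buyer $i$ values a good $a_i$ at $4r+4$ and a good $b_i$ at $4$. There are $r$ sellers of each type $i\in\mathbb Z_3$. A seller of type $i$ owns one unit of $a_i$ and one of $b_{i+1}$, and has reservation value $5$ for every non-empty subset.

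The budgets sum to $9$, so at most one seller gives up any units. By symmetry, assume that she has type $1$ if she exists. Then buyer 3 has payoff $0$, buyer 2 has payoff at most $4$, and the sellers earn at most $6-5=1$ in total. Some seller of type $2$ therefore earns at most $1/r$. Buyers 2 and 3 can each pay her $3$, for $a_2$ and $b_3$ respectively. The three payoffs become $4r+1$, $1$ and $1$, so this coalition blocks for all $\alpha<r$. ∎

The construction in (a) is the usual integrality gap for packing problems. Parts (b) and (c) rely on budgets. In (b), the buyer likes best the contracts that the sellers like least, and this conflict is the main difficulty for an algorithm.

From now on the sellers are linear.

### 3.2. Complexity Analysis

With unique items, relaxing stability does not make the gains from trade approximable.

**Theorem 2.** *Fix $\alpha,\beta\ge1$. Given a number $G$ and an exchange with unique items and $k=2$, it is NP-hard to distinguish the following cases: (i) some core outcome has gains from trade at least $G$; (ii) every outcome in the $\alpha$-core has gains from trade below $G/\beta$.*

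*Proof.* We reduce from three-dimensional matching (Karp 1972), with triples in $I_0\times Y\times Y'$ and $|I_0|=|Y|=|Y'|=r$. Let $M>\alpha+1$ be an even integer, and let $G>3\beta Mr$ be an integer.

The elements of $Y\cup Y'$ are items with reserve price $M/2$, and one more item $g_0$ has reserve price $0$. Each item has its own seller. Buyer $i\in I_0$ has budget $M$. She values $\{g_0\}$ at $M$, and $\{y,y'\}$ at $3M$ for each triple $(i,y,y')$. One more buyer has budget $1$ and values $\{g_0\}$ at $G$.

Given a perfect matching, sell the matched pairs at their reserve prices and give $g_0$ to the extra buyer for free. A buyer can improve on this only by paying less than the reserve price of her package. No coalition can then give all its sellers positive payoffs, so (i) holds.

Now suppose that there is no perfect matching and that the extra buyer receives $g_0$. The sellers earn at most $1$ in total, and some $i\in I_0$ is unserved. She $\alpha$-blocks by offering $M-1$ for $g_0$. In the $\alpha$-core, the extra buyer is therefore unserved, and the gains from trade are at most $3Mr<G/\beta$. ∎

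## 4. Algorithmic Approaches to the General Problem

We first compute premiums together with lotteries over acceptable contracts that use only a small share of the supply. We then round the lotteries so that *every* buyer receives an acceptable contract. Unlike in welfare maximization, a buyer cannot simply be dropped, because she may then block.

### 4.1. Computing Prices

A *fractional assignment* $x$ puts weights $x_{ia}\ge0$ on finitely many contracts $a=(S_a,w_a)$ of each buyer $i$, with $|x_i|:=\sum_ax_{ia}\le1$. It is *complete* if $|x_i|=1$ for all $i$. It is *$q$-acceptable* if all contracts with positive weight are. Its *load* and *surplus* are
$$L(x)=\max_{g\in K}\frac1{s_g}\sum_{i}\sum_{a:\,g\in S_a}x_{ia},\qquad W(x)=\sum_{i}\sum_ax_{ia}w_a .$$

**Theorem 3.** *Let $1/\rho$ be a positive integer. In deterministic time polynomial in the input size and $1/\rho$, one can compute premiums $q$ and a complete $q$-acceptable assignment $x$ with*
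$$L(x)\le\rho,\qquad W(x)\ge\frac{\rho\,\|q\|}{2560},$$
*and with $w_a\le\|q\|$ for every contract in its support.*

This is the central step, and its loss does not depend on $k$, $n$ or $m$. The proof is in the Appendix.

### 4.2. Rounding

We use the following theorem of Moser and Tardos (2010, Theorem 1.2). Consider finitely many events, each determined by some of a finite set of independent random variables. Write $A\sim A'$ if two distinct events share a variable. Suppose that numbers $\xi(A)\in(0,1)$ satisfy
$$\Pr[A]\le\xi(A)\prod_{A'\sim A}\bigl(1-\xi(A')\bigr)\quad\text{for all }A.$$
Draw all variables and, as long as some event occurs, redraw the variables of one such event. Then each event $A$ is redrawn at most $\xi(A)/(1-\xi(A))$ times in expectation.

**Lemma 3.** *Let $x$ be complete with $L(x)\le\rho\le1/(55k^{1/s})$. In expected polynomial time, one can draw one contract from the support of $x_i$ for every buyer $i$ so that the supply is always respected and $i$ receives $a$ with probability at least $\frac34x_{ia}$.*

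*Proof.* Let each buyer draw a contract independently from $x_i$. Consider a good $g$ and a set of $s_g+1$ pairs $(i,a)$ with distinct buyers, $x_{ia}>0$ and $g\in S_a$. Define the event $A$ that all these pairs are drawn, and let $\xi(A)=2^{s_g+1}\Pr[A]$. The supply is respected exactly when no such event occurs.

Fix a pair $(i,a)$ and a good $g\in S_a$. The events for $g$ that contain $(i,a)$ have total probability at most
$$x_{ia}\,\frac{(\rho s_g)^{s_g}}{s_g!}\le x_{ia}(e\rho)^{s_g}.$$
Since $2e\rho\le(10k)^{-1/s}$ and $s_g\ge s$, it follows that
$$\sum_{A\ni(i,a)}\xi(A)\le x_{ia}\sum_{g\in S_a}2(2e\rho)^{s_g}\le\frac{x_{ia}}5. \tag{1}$$
So the events that involve any one buyer have $\xi$-values summing to at most $1/5$. An event $A$ for good $g$ involves $s_g+1$ buyers, and hence
$$\xi(A)\prod_{A'\sim A}\bigl(1-\xi(A')\bigr)\ge\xi(A)\,(4/5)^{s_g+1}\ge\Pr[A].$$

The theorem of Moser and Tardos applies. By (1) and $\xi(A)\le1/5$, the events that contain $(i,a)$ are redrawn at most $x_{ia}/4$ times in total, in expectation. If buyer $i$ first draws $a$ and does not end with it, then one of these events was redrawn. She therefore ends with $a$ with probability at least $x_{ia}-x_{ia}/4$.

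The expected total number of redraws is at most $n/4$. An occurring event is found by choosing $s_g+1$ holders of an over-allocated good $g$. ∎

### 4.3. Computing Stable Outcomes

**Theorem 4.** *There is an absolute constant $\gamma$ such that, for every exchange with linear sellers, a $\gamma k^{1/s}$-equilibrium exists and can be computed in expected polynomial time. In particular, so can an outcome in the $\gamma k^{1/s}$-core.*

*Proof.* Choose an integer $1/\rho$ between $55k^{1/s}$ and $60k^{1/s}$. Compute $q$ and $x$ by Theorem 3 and round $x$ by Lemma 3. All resulting contracts are $q$-acceptable, and the supply is respected. If $q=0$, we are done.

Otherwise, the realized surplus $W$ satisfies $\mathbb E[W]\ge\frac34W(x)$ and $W\le n\|q\|$. Hence
$$\Pr\Bigl[W\ge\tfrac12W(x)\Bigr]\ge\frac{W(x)}{4n\|q\|}\ge\frac{\rho}{10240\,n}.$$
We repeat the rounding until this event occurs. Then $\|q\|\le(5120/\rho)\,W$, so we can take $\gamma=5120\cdot60$. Lemma 1 gives the outcome. ∎

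By Theorem 1(a), the order $k^{1/s}$ cannot be improved. The algorithm accesses the bids only through polynomially many demands $d_i(q)$. It therefore also applies to exponentially long lists of bids, provided that buyers can answer such queries.

### 4.4. Gains from Trade

Let $\mathrm{OPT}$ be the maximum of $\sum_i\bigl(v_i(S_i)-c(S_i)\bigr)$ over all allocations that respect the supply and satisfy $c(S_i)\le B_i$ for all $i$. The values in this benchmark are not capped by the budgets, and no stability is required.

No core outcome has gains from trade above $\mathrm{OPT}$. To see this, suppose that some buyer pays less than $c(S_i)$. Consider the coalition of all sellers and those buyers who pay more than their reserve prices. It generates strictly more surplus for the sellers than the outcome does. Its buyers can then pay slightly less while every seller earns more, so it blocks. In the core we thus have $c(S_i)\le t_i\le B_i$ for all $i$.

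**Theorem 5.** *If $s\ge2$, one can compute in expected polynomial time an outcome in the $\alpha$-core with gains from trade at least $\mathrm{OPT}/\alpha$, where $\alpha=O(k^{1/\lfloor s/2\rfloor})$. For $s\ge\max\{2,\log_2k\}$, this factor is an absolute constant.*

*Proof.* We use $\lfloor s_g/2\rfloor$ units of each good for efficiency and the other $\lceil s_g/2\rceil$ units for stability.

Solve the linear relaxation of the program defining $\mathrm{OPT}$, using only bids with $c(S)\le\min\{B_i,v_i(S)\}$. Let $\Lambda\ge\mathrm{OPT}$ be its value. Choose an integer $1/\rho$ between $55k^{1/\lfloor s/2\rfloor}$ and $60k^{1/\lfloor s/2\rfloor}$. Scale the solution by $\rho/3$ and complete it with empty packages. Since $\lfloor s_g/2\rfloor\ge s_g/3$, its load relative to the first part of the supply is at most $\rho$.

Lemma 3 now gives packages $S_i^0$ within that part. Write $u_i^0=v_i(S_i^0)-c(S_i^0)\in[0,\Lambda]$. The expectation of $\sum_iu_i^0$ is at least $\rho\Lambda/4$. So $\sum_iu_i^0\ge\rho\Lambda/8$ holds with probability at least $\rho/(8n)$, and we repeat the rounding until it does.

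Next, form an auxiliary exchange on the second part of the supply. Reduce the value of each non-empty bid of buyer $i$ by $u_i^0$, and delete bids whose value becomes negative. Its functions $V_i'$ satisfy $V_i'(q)+u_i^0\ge V_i(q)$. Apply Theorem 4 to obtain premiums $q$ and contracts.

A buyer who receives a non-empty package takes that contract. Every other buyer has the contract $(\emptyset,0)$ in the auxiliary exchange, and takes $(S_i^0,0)$ instead. In both cases her true payoff is her auxiliary payoff plus $u_i^0$. It is therefore at least $V_i(q)$ and at least $u_i^0$.

The surplus is that of the auxiliary exchange, and passing to the full supply at most doubles $\|q\|$. We thus have a $2\gamma k^{1/\lceil s/2\rceil}$-equilibrium of the original exchange, with gains from trade at least $\rho\,\mathrm{OPT}/8$. Lemma 1 completes the proof. ∎

## 5. Restricted Cases

For unique items, a simple auction gives a much smaller constant than Theorem 4.

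The auctioneer keeps a standing bid $h_g$ on each item, initially $\varepsilon=1/(4km)$, and posts the premiums $q=2h$. As long as some buyer $i$ holds no contract, she signs her demand $d_i(q)=(S,w)$. All held contracts that overlap $S$ are cancelled, and $h_g$ is set to $w$ for every $g\in S$. A contract for the empty package counts as held.

**Theorem 6.** *For unique items, this auction yields a $4k$-equilibrium in deterministic polynomial time.*

*Proof.* Since $w=2h(S)$, signing at least doubles $h_g$ for every $g\in S$. The standing bids are multiples of $\varepsilon$ and never exceed $H$. So at most $m\log_2(H/\varepsilon)$ non-empty contracts are signed, along with at most $n$ empty ones. Premiums never fall, so all final contracts are acceptable at the final premiums.

Let $A$ be the total surplus of all contracts ever signed, and $W$ that of the final contracts. Held contracts are disjoint, and a held contract $(S',w')$ has $h_g=w'$ for all $g\in S'$. Signing $(S,w)$ therefore cancels a surplus of at most $h(S)=w/2$. Hence $A\le2W$.

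Signing $(S,w)$ also raises $h(K)$ by at most $(k-\frac12)w$. At the end,
$$\|q\|\le2m\varepsilon+(2k-1)A\le\frac1{2k}+(4k-2)W .$$
If $\|q\|\ge1$, then $(1-\frac1{2k})\|q\|\le(4k-2)W$, which means $\|q\|\le4kW$. If $\|q\|<1$, Lemma 2 lets us set all premiums and surpluses to zero, which gives a $1$-equilibrium. ∎

By Example 1, the factor $4k$ is within a factor of four of the best possible.

## 6. Conclusions

For sellers with reserve prices, the worst-case least core with budgets has the order $k^{1/s}$, as it does without them, and this order can be reached in polynomial time. With logarithmic supply, a constant relaxation of the sellers' incentives makes the market both stable and efficient up to a constant factor. Package valuations on the sellers' side rule out any comparable guarantee.

These results have limits. The constant in Theorem 4 is about $3\cdot10^5$, and we have not tried to optimize it. Only Theorem 6 has a constant of practical size. We do not know the best constant achievable in polynomial time when the supply is large, nor whether the exponent in Theorem 5 is optimal. Our outcomes may pay sellers who do not trade. Finally, like Bichler and Waldherr, we take the reported values and budgets as given.

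## References

Arora S, Hazan E, Kale S (2012) The multiplicative weights update method: A meta-algorithm and applications. *Theory of Computing* 8.

Bachrach Y, Elkind E, Meir R, Pasechnik D, Zuckerman M, Rothe J, Rosenschein JS (2009) The cost of stability in coalitional games. *Proc. SAGT*.

Bansal N, Korula N, Nagarajan V, Srinivasan A (2012) Solving packing integer programs via randomized rounding with alterations. *Theory of Computing* 8.

Batziou E, Bichler M, Fichtl M (2022) Assignment markets with budget constraints. arXiv:2205.06132.

Bichler M, Waldherr S (2018) Competitive equilibria in combinatorial exchanges with financially constrained buyers: Computational hardness and algorithmic solutions. arXiv:1807.08253. Journal version in *Operations Research* (2022).

Bikhchandani S, Ostroy JM (2002) The package assignment model. *Journal of Economic Theory* 107.

Budish E (2011) The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. *Journal of Political Economy* 119.

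Deligkas A, Fearnley J, Hollender A, Melissourgos T (2026) Fisher markets with approximately optimal bundles and the need for a PCP theorem for PPAD. arXiv:2604.27276.

Feigenbaum J, Kannan S, McGregor A, Suri S, Zhang J (2005) On graph problems in a semi-streaming model. *Theoretical Computer Science* 348.

Garg J, Tao Y, Végh LA (2025) Approximating competitive equilibrium by Nash welfare. *Proc. SODA*.

Grosz A, Vanoli C (2026) Stability in combinatorial markets with side payments. arXiv:2607.19098.

Jagadeesan R, Teytelboym A (2021) Matching and prices. *Proc. EC*.

Jiang Z, Munagala K, Wang K (2020) Approximately stable committee selection. *Proc. STOC*.

Karp RM (1972) Reducibility among combinatorial problems. *Complexity of Computer Computations*.

Lavi R, Swamy C (2011) Truthful and near-optimal mechanism design via linear programming. *Journal of the ACM* 58.

McGregor A (2005) Finding graph matchings in data streams. *Proc. APPROX*.

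Milgrom P, Watt M (2025) A Walrasian mechanism with markups for nonconvex markets. *Review of Economic Studies*.

Moser RA, Tardos G (2010) A constructive proof of the general Lovász local lemma. *Journal of the ACM* 57.

Nguyen T, Vohra R (2024) (Near) substitute preferences and equilibria with indivisibilities. *Journal of Political Economy* 132.

Othman A, Papadimitriou C, Rubinstein A (2016) The complexity of fairness through equilibrium. *ACM Transactions on Economics and Computation* 4.

Srinivasan A (2006) An extension of the Lovász local lemma, and its applications to integer programming. *SIAM Journal on Computing* 36.

## Appendix. Proof of Theorem 3

### A.1. Idea behind the Algorithm

Raising the premiums of over-demanded goods makes demand feasible on average over many rounds. If we average the premiums and multiply them by a constant, most of the demanded contracts become acceptable. We must discard the others. As Theorem 1(b) suggests, these less preferred contracts may carry almost all of the surplus.

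To control this loss, we give each buyer an *allowance* and ration her whenever her demand carries more surplus than that. A rationed buyer contributes about the same surplus in every round in which she is rationed. Discarding a few rounds therefore loses little.

This leads to a dichotomy. If rationed buyers hold a large share of the allowances, we obtain acceptable contracts with a large surplus. If this never happens, shifting allowances toward the rationed buyers eventually serves everyone. We find two adjacent price levels at which the two alternatives occur and add their premiums. Adding premiums preserves acceptability, so the two assignments can be combined.

### A.2. Auxiliary Results

**Lemma 4.** *Let $q^1,\dots,q^T$ be premium vectors, let $\lambda>1$, and let $\hat q=\frac\lambda T\sum_tq^t$. For each buyer $i$, the demand $d_i(q^t)$ fails to be $\hat q$-acceptable for at most $T/\lambda$ indices $t$.*

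*Proof.* Let $S^*$ attain $V_i(\hat q)$. By Markov's inequality, $q^t(S^*)>\hat q(S^*)$ holds for at most $T/\lambda$ indices. For every other $t$, the package $S^*$ is available at $q^t$ and costs no more than at $\hat q$. The payoff of $d_i(q^t)$ is then $V_i(q^t)\ge V_i(\hat q)$. ∎

The next lemma is the standard bound for multiplicative weights.

**Lemma 5.** *Give each of $D$ objects the initial weight $1$. In step $t$, let $\sigma^t$ be the vector of weights, normalized to sum to $1$. Then multiply the weight of each object $e$ by $1+\ell_e^t$, where $\ell^t\in[0,1]^D$ may depend on $\sigma^t$. For every $e$,*
$$\sum_t\ell_e^t\le\frac32\Bigl(\ln D+\sum_t\langle\sigma^t,\ell^t\rangle\Bigr).$$

*Proof.* The total final weight is at most $D\exp\bigl(\sum_t\langle\sigma^t,\ell^t\rangle\bigr)$. The final weight of $e$ is at least $\exp\bigl(\frac23\sum_t\ell_e^t\bigr)$, because $1+\ell\ge2^\ell$ on $[0,1]$ and $\ln2>\frac23$. ∎

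### A.3. The Procedure for a Fixed Price Level

Let $\kappa=\rho/10$.

**Lemma 6.** *Given a rational price level $P>0$, one can compute in polynomial time premiums $\hat q$ and a $\hat q$-acceptable assignment $x$, with $w_a\le P$ throughout its support, that form one of the following.*

- *A **surplus solution**: $\|\hat q\|=8P$, $L(x)\le2\kappa$ and $W(x)\ge\kappa P/16$.*
- *A **service solution**: $\|\hat q\|=4P$, $L(x)\le8\kappa$ and $x$ is complete.*

*Proof.* The procedure has at most $R=12\lceil\log_2(2n)\rceil$ phases, each with $T=3n\lceil\log_2(2m)\rceil/\kappa$ rounds. It keeps weights on the buyers, initially $1$, which change only between phases.

*One phase.* Let $\tau$ be the normalized vector of buyer weights. Give buyer $i$ the allowance $y_i=\kappa P\tau_i$, and reset the weights of all goods to $1$. Round $t=1,\dots,T$ has three steps.

1. With $\sigma^t$ the normalized weights of the goods, post $q_g^t=P\sigma_g^t/s_g$. Thus $\|q^t\|=P$.
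2. Ask each buyer for $d_i(q^t)=(S_i^t,w_i^t)$, and note that $w_i^t\le P$. Let $z_i^t$ be the largest number in $\{1,\frac12,\frac14,\dots\}$ with $z_i^tw_i^t\le y_i$. Call the buyer *rationed* if $z_i^t<1$. In that case $z_i^tw_i^t>y_i/2$.
3. Multiply the weight of each good $g$ by $1+\ell_g^t$, where
$$\ell_g^t=\frac1{n s_g}\sum_{i:\,g\in S_i^t}z_i^t\in[0,1].$$

In every round,
$$\langle\sigma^t,\ell^t\rangle=\frac1{nP}\sum_iz_i^t\,q^t(S_i^t)\le\frac1{nP}\sum_iy_i=\frac\kappa n .$$
By Lemma 5, every good $g$ therefore satisfies
$$\frac1{Ts_g}\sum_{t}\ \sum_{i:\,g\in S_i^t}z_i^t\le\frac32\Bigl(\frac{n\ln m}T+\kappa\Bigr)\le2\kappa. \tag{2}$$

Let $f_i$ be the fraction of rounds of the phase in which buyer $i$ is rationed. If $\langle\tau,f\rangle\ge\frac14$, we stop. Otherwise we multiply the weight of each buyer $i$ by $1+f_i$ and start the next phase.

*Case 1: some phase has $\langle\tau,f\rangle\ge\frac14$.* Let $\hat q=\frac8T\sum_tq^t$, with the sum taken over this phase. For every round of the phase in which $d_i(q^t)$ is $\hat q$-acceptable, put weight $z_i^t/T$ on this contract. Then $|x_i|\le1$, and $L(x)\le2\kappa$ by (2).

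By Lemma 4, buyer $i$ is both rationed and has an acceptable demand in at least $(f_i-\frac18)T$ rounds. Hence
$$W(x)\ge\sum_i\frac{y_i}2\Bigl(f_i-\frac18\Bigr)=\frac{\kappa P}2\Bigl(\langle\tau,f\rangle-\frac18\Bigr)\ge\frac{\kappa P}{16}.$$
This is a surplus solution.

*Case 2: all $R$ phases have $\langle\tau,f\rangle<\frac14$.* Apply Lemma 5 to the buyer weights. For each buyer, the average of $f_i$ over the phases is at most
$$\frac32\Bigl(\frac{\ln n}R+\frac14\Bigr)\le\frac12 .$$
So each buyer is unrationed in at least half of all $RT$ rounds.

Let $\hat q$ be four times the average of the premiums over all $RT$ rounds. By Lemma 4, each buyer's demand is $\hat q$-acceptable in at least three quarters of these rounds. In at least $RT/4$ rounds, she is therefore unrationed and has an acceptable demand. Let $x_i$ be her demand in a uniformly random one of those rounds.

The assignment $x$ is complete. Each selected round has $z_i^t=1$ and receives weight at most $4/(RT)$. Averaging (2) over the phases thus gives $L(x)\le8\kappa$. This is a service solution.

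*Running time.* There are at most $nRT$ demand queries. Each $f_i$ is a multiple of $1/T$, so the buyer weights have polynomial encoding length, and $\tau_i\ge1/(n2^R)$. Since $w_i^t\le P$, each $z_i^t$ is a power of two of at least $\kappa/(n2^{R+1})$. The weights of the goods are therefore products of at most $T$ rationals of polynomial encoding length. ∎

### A.4. Combining Two Price Levels

Let $P_0$ be the smallest power of two above $16nH/\kappa$. Every acceptable assignment has surplus at most $nH<\kappa P_0/16$. At level $P_0$, Lemma 6 therefore returns a service solution. Apply the lemma at the levels $P_0,P_0/2,P_0/4,\dots,1/8$, and stop at the first surplus solution. The number of levels is polynomial.

Suppose first that no surplus solution appears. The service solution at level $1/8$ has $\|\hat q\|=1/2$. By Lemma 2, we may replace each of its contracts $(S,w)$ by $(S,0)$ and take $q=0$. All claims of the theorem then hold.

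Otherwise we have a service solution $(q',x')$ at some level $P$ and a surplus solution $(q'',x'')$ at level $P/2$. Define
$$q=q'+q'',\qquad x_i=x_i''+\bigl(1-|x_i''|\bigr)\,x_i'\quad\text{for all } i\in I .$$
The assignment $x$ is complete. It is $q$-acceptable because $q\ge q'$ and $q\ge q''$. Moreover, $\|q\|=4P+4P=8P$, and every contract in the support has $w_a\le P\le\|q\|$. Finally,
$$L(x)\le8\kappa+2\kappa=\rho,\qquad W(x)\ge W(x'')\ge\frac{\kappa P}{32}=\frac{\rho\,\|q\|}{2560}.$$
This proves Theorem 3. ∎
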